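\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ph}{\varphi}
\newcommand{\bg}{\bar g}

\title{An elementary proof of uniqueness for the Ricci flow of compact Alexandrov surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of T.~Richard's theorem that a Ricci flow with
  curvature bounded from below is determined by the compact Alexandrov
  surface it starts from. An isometry between the initial conditions
  of two such flows is shown to be conformal by comparing its
  Dirichlet energy with the area of its image. The proof uses no
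  result on singular surfaces, no convergence theorem for metrics and
  no upper bound on the curvature.
\end{abstract}

\section*{Introduction}

M.~Simon \cite{Sim09,Sim12} showed that the Ricci flow can be started
from certain limits of smooth manifolds. In dimension two, his
estimates produce a flow out of every compact Alexandrov surface with
curvature bounded from below \cite{Ric18}. One wants to know that this
smoothing depends on the metric space only, and not on the
approximation used to build it.

Our surfaces are compact, connected and without boundary, and need not
be orientable. A Ricci flow is a smooth solution of
$\partial_tg=-2K_gg$, where $K_g$ is the Gauss curvature. Initial
conditions are understood as in \cite{Ric18}.

\begin{dfn}
  A metric space $X$ is the metric initial condition of a Ricci flow
  $(M,g(t))_{t\in(0,T]}$ if there is a distance $d$ on $M$ such that
  $(M,d)$ is isometric to $X$ and $d_{g(t)}\to d$ uniformly on
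  $M\times M$ as $t\to0$. We call $d$ the initial distance of the flow.
\end{dfn}

\begin{rem}\label{topology}
  As a uniform limit, $d$ is continuous. Hence the identity
  $M\to(M,d)$ is a continuous bijection from a compact space to a
  Hausdorff space, and $d$ induces the topology of $M$.
\end{rem}

The purpose of this paper is to give a simple proof of the following
theorem.

\begin{thm}\label{main}
  Let $(M_1,g_1(t))_{t\in(0,T]}$ and $(M_2,g_2(t))_{t\in(0,T]}$ be
  Ricci flows on surfaces with the same metric initial condition $X$,
  and let $d_1$, $d_2$ be their initial distances. Suppose that, for
  some $K>0$,
  \[K_{g_i(t)}\geq-K\qquad\text{for } i=1,2 \text{ and } t\in(0,T].\]
  Then every isometry $\ph:(M_1,d_1)\to(M_2,d_2)$ is a conformal
  diffeomorphism, and $\ph^*g_2(t)=g_1(t)$ for all $t\in(0,T]$.
\end{thm}

When $X$ is a compact Alexandrov surface, this is the main theorem of
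Richard \cite{Ric18}. We will not use any property of Alexandrov
surfaces.

Here is the argument. By the curvature bound, the metrics
$\bg_i(t)=e^{-2Kt}g_i(t)$ increase as $t$ decreases to $0$. Their areas
have finite limits $V_i$, and by symmetry we may suppose
$V_1\leq V_2$. Consider $\ph$ as a map into the \emph{smooth} surface
$(M_2,\bg_2(s))$. It does not increase distances, and this bounds its
Dirichlet energy by $V_1$. On the other hand, the energy of a map of
degree one is the area of the target plus a term which measures the
failure of the Cauchy--Riemann equations. As $s\to0$ the area tends to
$V_2\geq V_1$, while the second term can only increase. So that term is
zero, and $\ph$ is conformal. The same inequality shows that the two
conformal factors have the same limit in $L^1$, and an integration by
parts shows that they stay equal.

Richard gives two other forms of his result, and both follow. First,
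suppose that the two flows live on one topological surface, with
possibly different smooth structures, and have the same initial
distance. Taking for $\ph$ the identity, we see that the smooth
structures and the flows coincide. Second, Gromov--Hausdorff
convergence to $X$ is enough. This was deduced in \cite{Ric18} from
Simon's curvature estimate, but it also has an elementary proof. It is
not needed for Theorem \ref{main}.

\begin{prop}
  Let $(M,g(t))_{t\in(0,T]}$ be a Ricci flow on a surface with
  $K_{g(t)}\geq-K$, which converges in the Gromov--Hausdorff sense to
  a compact metric space $X$ as $t\to0$. Then $X$ is its metric
  initial condition.
\end{prop}

\begin{proof}
  Let $\bg(t)=e^{-2Kt}g(t)$. As $t$ decreases to $0$, the distances
  $d_{\bg(t)}$ stay bounded and increase to a lower semicontinuous
  distance $d\geq d_{\bg(T)}$. If the mutual $d$-distances in a finite
  set exceed $2\varepsilon$, so do the $d_{g(t)}$-distances for small
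  $t$, and $X$ contains an $\varepsilon$-separated set of the same
  cardinality. Thus $(M,d)$ is totally bounded. A $d$-Cauchy sequence
  $(p_n)$ converges in $M$ to some point $p$, and
  $d(p_n,p)\leq\liminf_m d(p_n,p_m)$, so $(M,d)$ is also complete, hence
  compact. The continuous bijection $(M,d)\to M$ is then a
  homeomorphism, so $d$ is continuous. By Dini's theorem
  $d_{g(t)}\to d$ uniformly. In particular $(M,d)$ is isometric to $X$.
\end{proof}

The difficult point in Theorem \ref{main} is to recover the conformal
class from the initial distance. Richard does this with three results
on surfaces of bounded integral curvature: the convergence of curvature
and area measures \cite{AZ67}, Reshetnyak's convergence theorem for
distances \cite{Res93}, and Huber's theorem that isometries of such
surfaces are conformal \cite{Hub60}. Flaim and Royo Abrego \cite{FR26}
recently proved uniqueness in the larger class of flows with bounded
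total absolute curvature. They rely on a convergence theorem of Chen
and Li \cite{CL22} and, again, on the conformality of isometries.
Topping and Yin \cite{TY23} prove uniqueness for measures as initial
data, but there the conformal class is given. They also show, by an
example on the plane, that the initial distance alone does not
determine a flow \cite[Theorem 1.5]{TY24}. In all dimensions, Flower
\cite{Flo26} and Flower, Lee and Schulze \cite{FLS26} prove uniqueness
by means of the harmonic map heat flow. They assume a curvature bound
$C/t$, together with nonnegative curvature or restrictions on the
singularities.

The closest argument to ours is in \cite{FLS26}. There the initial
isometry is smoothed and then evolved into a $1$-Lipschitz map of degree
one, and volumes are compared. We compare areas through the isometry
itself, in the spirit of Lipschitz-volume rigidity (see \cite{MN23}).
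The monotone limit of the conformal factors is taken from \cite{Ric18}.
The identity between energy and area is classical \cite{Lic70,EW76},
and so is the $L^1$ contraction for nonlinear diffusions \cite{Vaz07}.
Our contribution is the observation that this identity, applied with
the targets $\bg_2(s)$, replaces the whole theory of singular surfaces.
Besides real and complex analysis, we take for granted only isothermal
coordinates, the Gauss--Bonnet formula and basic differential topology.

Section \ref{sec:initial} draws the consequences of the curvature bound
for a single flow. Section \ref{sec:conformal} shows that $\ph$ is
conformal, and Section \ref{sec:end} finishes the proof. The appendix
recalls, with proofs, three standard facts on Sobolev maps.

\section{The flow near the initial time}\label{sec:initial}

Let $(M,g(t))_{t\in(0,T]}$ be a Ricci flow on a surface, with
$K_{g(t)}\geq-K$ and with initial distance $d$. The flow stays in one
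conformal class, so we can set
\[\bg(t)=e^{-2Kt}g(t),\qquad h=\bg(T),\qquad g(t)=w(t)\,h .\]

\begin{lem}\label{initial}
  There is an integrable Borel function $w_0:M\to[1,\infty]$ such that:
  \begin{enumerate}[(i)]
  \item $w(t)\to w_0$ in $L^1$ and
    $\vol(M,\bg(t))\to V:=\int_Mw_0\,dv_h$ as $t\to0$;
  \item $\bg(t)\geq h$ and $d_{\bg(t)}\leq d$ for all $t\in(0,T]$;
  \item $d(p,q)\leq\int_\gamma\sqrt{w_0}\,d\ell_h$ for every smooth
    path $\gamma$ from $p$ to $q$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We have $\partial_t\bg=-2(K_g+K)\bg\leq0$. So, as $t$ decreases to
  $0$, the function $e^{-2Kt}w(t)$ increases to a limit $w_0$, and
  $d_{\bg(t)}=e^{-Kt}d_{g(t)}$ increases to $d$. This gives (ii). By
  Gauss--Bonnet, $\frac{d}{dt}\vol(M,g(t))=-4\pi\chi(M)$. The areas are
  therefore bounded, and (i) follows by monotone convergence. Finally
  $\bg(t)\leq w_0h$, so
  $d_{\bg(t)}(p,q)\leq\int_\gamma\sqrt{w_0}\,d\ell_h$, and we get (iii)
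  by letting $t\to0$.
\end{proof}

\section{Uniqueness of the conformal class}\label{sec:conformal}

We now place ourselves under the hypotheses of Theorem \ref{main}, and
write $\bg_i$, $h_i$, $w_i$, $w_{i,0}$, $V_i$ for the objects of Section
\ref{sec:initial} attached to the two flows. By Remark \ref{topology},
$\ph$ is a homeomorphism from $M_1$ to $M_2$. The theorem is unchanged
if we exchange the flows and replace $\ph$ by $\ph^{-1}$, so from now on
we assume that
\[V_1\leq V_2.\]

\begin{prop}\label{conformal}
  The map $\ph$ is a conformal diffeomorphism from $(M_1,h_1)$ to
  $(M_2,h_2)$, and $V_1=V_2$.
\end{prop}

For $s\in(0,T]$, let $|\cdot|_s$ be the norm of $\bg_2(s)$. Let $e_s$ be
the energy density of $\ph$ as a map from $(M_1,h_1)$ to
$(M_2,\bg_2(s))$, that is, half the squared Hilbert--Schmidt norm of
$d\ph$, wherever this makes sense. In isothermal coordinates, where
$h_1=\lambda^2(dx^2+dy^2)$,
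\[e_s=\frac{|\ph_x|_s^2+|\ph_y|_s^2}{2\lambda^2}.\]

\begin{lem}\label{energy}
  The map $\ph$ is of class $W^{1,2}$, and for each $s\in(0,T]$ we have
  $e_s\leq w_{1,0}$ almost everywhere.
\end{lem}

\begin{proof}
  Let $Q$ be a closed square in isothermal coordinates, so small that
  $\ph(Q)$ lies in a chart of $M_2$. On the compact set $\ph(Q)$, the
  Euclidean distance of this chart is at most a constant times
  $d_{\bg_2(s)}$. The function $\rho=\lambda\sqrt{w_{1,0}}$ belongs to
  $L^2(Q)$.

  Let $p=(a,y)$ and $q=(b,y)$ be points of $Q$ with $a<b$. Applying
  Lemma \ref{initial}(ii) to the second flow and Lemma
  \ref{initial}(iii) to the first, we get
  \[d_{\bg_2(s)}(\ph(p),\ph(q))\leq d_2(\ph(p),\ph(q))=d_1(p,q)
  \leq\int_a^b\rho(x,y)\,dx.\]
  By Fubini's theorem, $\rho(\cdot,y)$ is integrable for almost every
  $y$. For such $y$, the inequality shows that $\ph(\cdot,y)$ is
  absolutely continuous. Dividing by $b-a$ and letting $b\to a$, we find
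  $|\ph_x|_s\leq\rho$ almost everywhere. The same holds on vertical
  segments, and gives $|\ph_y|_s\leq\rho$. By Lemma \ref{acl}, $\ph$ is
  of class $W^{1,2}$, and $e_s\leq\rho^2/\lambda^2=w_{1,0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conformal}]
  Suppose first that the surfaces are orientable, and orient them so
  that the homeomorphism $\ph$ has degree $1$. The metrics $\bg_2(s)$
  are conformal to each other, so they define the same rotation $J$ of
  angle $\pi/2$ on $TM_2$. The area form of $\bg_2(s)$ is
  $\omega_s(\xi,\eta)=\bg_2(s)(J\xi,\eta)$. In positively oriented
  isothermal coordinates on $M_1$, expanding the square gives
  \[|\ph_y-J\ph_x|_s^2=|\ph_x|_s^2+|\ph_y|_s^2-2\,\omega_s(\ph_x,\ph_y).\]
  In other words,
  \begin{equation}\label{split}
    e_s\,dv_{h_1}=\ph^*\omega_s+\delta_s\,dv_{h_1},\qquad\text{where}\quad
    \delta_s=\frac{|\ph_y-J\ph_x|_s^2}{2\lambda^2}.
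  \end{equation}
  The first equality shows that $\delta_s$ does not depend on the
  coordinates. Since $\bg_2(s)\geq\bg_2(T)$, we have
  $\delta_s\geq\delta_T\geq0$. By Lemma \ref{degree}, the integral of
  $\ph^*\omega_s$ is $\vol(M_2,\bg_2(s))$. Integrating \eqref{split} and
  using Lemma \ref{energy}, we obtain
  \[0\leq\int_{M_1}\delta_T\,dv_{h_1}
  \leq\int_{M_1}e_s\,dv_{h_1}-\vol(M_2,\bg_2(s))
  \leq V_1-\vol(M_2,\bg_2(s)).\]
  As $s\to0$, the right-hand side tends to $V_1-V_2\leq0$. Hence
  $V_1=V_2$ and $\delta_T=0$ almost everywhere.

  In positively oriented isothermal coordinates on both surfaces, this
  says that $\ph_y=i\ph_x$ almost everywhere. By Lemma \ref{weyl},
  $\ph$ is holomorphic. The derivative of an injective holomorphic
  function does not vanish, so $\ph$ is a conformal diffeomorphism.

  If the surfaces are not orientable, lift $\ph$ to a homeomorphism
  between their orientation double covers, and lift the metrics and the
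  function $w_{1,0}$. The conclusion of Lemma \ref{energy} is local, so
  it holds for the lift, and all areas are multiplied by $2$. The
  argument above therefore applies. It shows that $V_1=V_2$ and that
  the lift, hence also $\ph$, is a conformal diffeomorphism.
\end{proof}

\section{End of the proof}\label{sec:end}

By Proposition \ref{conformal}, $\ph^*g_2(t)$ is a smooth Ricci flow on
$M_1$ in the conformal class of $h_1$. We write $M=M_1$, $h=h_1$ and
\[g_1(t)=w(t)\,h,\qquad \ph^*g_2(t)=\tilde w(t)\,h .\]
Both $w$ and $\tilde w$ are smooth positive solutions, on
$M\times(0,T]$, of
\begin{equation}\label{pde}
  \partial_tw=\Delta_h\log w-2K_h .
\end{equation}

\begin{lem}\label{samedata}
  As $s\to0$, $\|w(s)-\tilde w(s)\|_{L^1}\to0$.
\end{lem}

\begin{proof}
  Since $\ph^*\bg_2(s)=e^{-2Ks}\tilde w(s)\,h$, we have
  $e_s=e^{-2Ks}\tilde w(s)$. By Lemma \ref{energy} this function is at
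  most $w_{1,0}$ almost everywhere, so
  \[\|w_{1,0}-e^{-2Ks}\tilde w(s)\|_{L^1}=V_1-\vol(M_2,\bg_2(s))
  \longrightarrow V_1-V_2=0 .\]
  Thus $\tilde w(s)\to w_{1,0}$ in $L^1$. By Lemma \ref{initial}(i),
  $w(s)$ has the same limit.
\end{proof}

\begin{lem}\label{contraction}
  For $0<s<t\leq T$,
  $\|w(t)-\tilde w(t)\|_{L^1}\leq\|w(s)-\tilde w(s)\|_{L^1}$.
\end{lem}

\begin{proof}
  The function $u=\log w-\log\tilde w$ has the sign of $w-\tilde w$, and
  $\partial_t(w-\tilde w)=\Delta_hu$ by \eqref{pde}. With the convention
  $\sgn0=0$, integration in time and then over $M$ gives
  \[\|w(t)-\tilde w(t)\|_{L^1}-\|w(s)-\tilde w(s)\|_{L^1}
  =\int_s^t\!\!\int_M\sgn(u)\,\Delta_hu\,dv_h\,d\tau .\]
  At each time, dominated convergence and an integration by parts show
  that the inner integral is
  \[\lim_{n\to\infty}\int_M\tanh(nu)\,\Delta_hu\,dv_h
  =-\lim_{n\to\infty}\int_M\frac{n\,|\nabla u|_h^2}{\cosh^2(nu)}\,dv_h\leq0 .
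  \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Let $s\to0$ in Lemma \ref{contraction}. By Lemma \ref{samedata}, the
  continuous functions $w(t)$ and $\tilde w(t)$ are equal. This means
  that $g_1(t)=\ph^*g_2(t)$ for every $t\in(0,T]$.
\end{proof}

\begin{rem}
  The curvature bound served only to make $\bg_i(t)$ monotone. Theorem
  \ref{main} therefore remains true if $K_{g_i(t)}\geq-k(t)$ for some
  nonnegative function $k\in L^1(0,T)$: replace $Kt$ by $\int_0^tk$
  throughout the proof.
\end{rem}

\appendix

\section{Facts about Sobolev maps}

A continuous map between surfaces is of class $W^{1,2}$ if its
expressions in charts are in $W^{1,2}_{loc}$. Its differential is then
defined almost everywhere, and obeys the chain rule under composition
with smooth maps. The three lemmas below are standard.

\begin{lem}\label{acl}
  Let $f$ be a continuous function on a square $Q$ which is absolutely
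  continuous on almost every horizontal and vertical segment. If its
  partial derivatives are in $L^2(Q)$, then they are its weak
  derivatives, and $f$ is of class $W^{1,2}$ in the interior of $Q$.
\end{lem}

\begin{proof}
  Integrate by parts against a test function on each of these segments,
  and apply Fubini's theorem.
\end{proof}

\begin{lem}\label{degree}
  Let $f:M\to N$ be a continuous map of class $W^{1,2}$ between oriented
  surfaces, and let $\omega$ be a smooth $2$-form on $N$. Then
  $\int_Mf^*\omega=\deg(f)\int_N\omega$.
\end{lem}

\begin{proof}
  For smooth maps this is the usual degree formula. In general, embed
  $N$ in some $\mathbb R^m$, let $\Pi:U\to N$ be the smooth retraction
  of a tubular neighbourhood, and write
  $\Pi^*\omega=\sum\alpha_{ab}\,dz^a\wedge dz^b$. By mollification and a
  partition of unity, there are smooth maps $f_n:M\to\mathbb R^m$ which
  converge to $f$ uniformly and in $W^{1,2}$. For large $n$ the segment
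  from $f(p)$ to $f_n(p)$ lies in $U$ for every $p$. So $\Pi\circ f_n$
  is homotopic to $f$, and
  \[\deg(f)\int_N\omega=\int_M(\Pi\circ f_n)^*\omega
  =\sum\int_M\alpha_{ab}(f_n)\,df_n^a\wedge df_n^b .\]
  Now $\alpha_{ab}(f_n)\to\alpha_{ab}(f)$ uniformly and
  $df_n^a\wedge df_n^b\to df^a\wedge df^b$ in $L^1$. The right-hand side
  thus tends to $\int_M(\Pi\circ f)^*\omega=\int_Mf^*\omega$.
\end{proof}

\begin{lem}\label{weyl}
  Let $f$ be a continuous complex function of class $W^{1,2}$ on an open
  subset of $\mathbb C$. If $f_y=if_x$ almost everywhere, then $f$ is
  holomorphic.
\end{lem}

\begin{proof}
  The mollifications of $f$ satisfy the same equation, so they are
  holomorphic, and they converge to $f$ locally uniformly.
\end{proof}

\end{document}
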